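\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\title{Zero-Sum Theorems for Multiple Covers of the Integers Hold Only for Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{covering systems, $m$-covers, unit fractions, zero-sum problems, Davenport constant, polynomials modulo composite numbers}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aset}{\mathcal{A}}
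\newcommand{\Eset}{\mathcal{E}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\begin{abstract}
We prove that if $m$ is not a prime power, then there are covers of the integers by residue classes, of arbitrarily large multiplicity, in which no nonempty subfamily has a sum of reciprocal moduli in $m\Z$. This disproves two conjectures of Z.-W. Sun, and shows that his extension of Olson's zero-sum theorem to covers holds for a finite abelian group only if it is a $p$-group.
\end{abstract}
\maketitle

\section{Introduction}

A finite system of residue classes
\begin{equation}\label{eq:system}
\Aset=(a_s+n_s\Z)_{s=1}^k,
\end{equation}
with repetitions allowed, is an \emph{$M$-cover} if every integer belongs to at least $M$ of its members. It is an \emph{exact} $M$-cover if every integer belongs to exactly $M$ of them. For $I\subseteq[k]:=\{1,\dots,k\}$ we put
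\[
\sigma(I):=\sum_{s\in I}\frac1{n_s},
\]
and we call $I$ \emph{integral} if $\sigma(I)\in\Z$. Zhang \cite{Zhang} discovered that every $1$-cover has a nonempty integral set. Sun \cite{Sun95,Sun96} proved that in an $M$-cover the sums $\sigma(I)$ include at least $M$ positive integers, and Pan and Sun \cite{PS} proved that there are at least $2^M$ integral sets.

The simplest $M$-cover consists of $M$ copies of $\Z$. In that case every $I$ is integral and $\sigma(I)=|I|$. Thus a zero-sum theorem about sequences of length $M$ can be read as a statement about one particular $M$-cover, and one may ask whether it holds for all of them. Sun \cite{Sun03,Sun09} showed that this is so for Olson's theorem \cite{Olson}. For $G\cong\Z_{e_1}\oplus\dots\oplus\Z_{e_r}$ with $e_1\mid\dots\mid e_r$, write $d^*(G)=\sum_i(e_i-1)$. We count $1$ as a prime power.

\begin{theorem}[Sun {\cite[Theorem 2.1]{Sun09}}]\label{thm:sun}
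Let $G$ be a finite abelian $p$-group, let $m$ be a power of $p$, and let \eqref{eq:system} be a $(d^*(G)+m)$-cover. For any $c_1,\dots,c_k\in G$ and $m_1,\dots,m_k\in\Z$ there is a nonempty $I\subseteq[k]$ such that
\[
\sum_{s\in I}c_s=0\qquad\text{and}\qquad\sum_{s\in I}\frac{m_s}{n_s}\in m\Z .
\]
\end{theorem}

Sun conjectured that the restriction to prime powers can be removed from both of the basic special cases $G=\{0\}$ and $m=1$. Let $D(G)$ be the Davenport constant of $G$, that is, the least $M$ such that every sequence of $M$ elements of $G$ has a nonempty zero-sum subsequence.

\begin{enumerate}[label=(\Alph*)]
\item \cite[Remark 2.2]{Sun09} For every $m\ge1$, every $m$-cover and all $m_1,\dots,m_k\in\Z$, there is a nonempty $I$ with $\sum_{s\in I}m_s/n_s\in m\Z$.
\item \cite[Remark 2.1(a)]{Sun09} For every finite abelian group $G$, every $D(G)$-cover, all $c_1,\dots,c_k\in G$ and all $m_1,\dots,m_k\in\Z$, there is a nonempty $I$ with $\sum_{s\in I}c_s=0$ and $\sum_{s\in I}m_s/n_s\in\Z$.
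\end{enumerate}

For copies of $\Z$, statement (A) is the familiar equality $D(\Z_m)=m$, and (B) is the definition of $D(G)$. To our knowledge, neither has been decided in any case outside Theorem~\ref{thm:sun}. We show that both fail in every remaining case. They fail even when all $m_s$ equal $1$, and even when the required multiplicity is replaced by an arbitrarily large number.

\begin{theorem}\label{thm:main-group}
Let $G$ be a finite abelian group and let $m$ be a positive integer such that $m\cdot|G|$ is not a prime power. For every $M\ge1$ there are an $M$-cover \eqref{eq:system} and elements $c_1,\dots,c_k\in G$ such that no nonempty $I\subseteq[k]$ satisfies both
\[
\sum_{s\in I}c_s=0\qquad\text{and}\qquad\sigma(I)\in m\Z .
\]
\end{theorem}

Together with Theorem~\ref{thm:sun}, this shows that (A) holds for a given $m$ if and only if $m$ is a prime power, and that (B) holds for a given $G$ if and only if $G$ is a $p$-group.

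Theorem~\ref{thm:main-group} follows from a statement about the numbers $\sigma(I)$ alone, in which one cover deals with all small moduli at once.

\begin{theorem}\label{thm:main-sums}
For all integers $M\ge1$ and $z\ge2$ there is an $M$-cover with the following properties. Its moduli are squarefree and have no prime factor $\le z$. For every nonempty integral set $I$, the integer $\sigma(I)$ is divisible by at most one prime $p\le z$.
\end{theorem}

For $M\ge2$ the words ``at most one'' cannot be replaced by ``no'', since Theorem~\ref{thm:sun} provides a nonempty $I$ with $\sigma(I)\in p\Z$ for every prime $p\le M$.

The usual proof of $D(\Z_m)=m$ applies the pigeonhole principle to a chain of partial sums. It would prove (A) and (B) for any cover with sufficiently many pairwise disjoint nonempty integral sets. Our construction also shows how far a cover can be from having these.

\begin{theorem}\label{thm:disjoint}
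Let $M\ge2$.
\begin{enumerate}[label=(\roman*)]
\item There is an $M$-cover in which any two nonempty integral sets intersect.
\item There is a system that covers every integer either $M-1$ or $M$ times and has at most $M/2$ pairwise disjoint nonempty integral sets.
\end{enumerate}
\end{theorem}

By Zhang's theorem, the cover in (i) is not the union of two $1$-covers with no member in common. Covers with this weaker property were constructed by Pan and Sun \cite[Example 1.1]{PS}.

\begin{remark}\label{rem:bbr}
The difference between prime powers and other moduli enters through a known fact from circuit complexity. Barrington, Beigel, and Rudich \cite{BBR} found, for each $m$ that is not a prime power, polynomials in $N$ variables of degree $O_m(\sqrt N)$ that vanish modulo $m$ at the origin and at no other point of $\{0,1\}^N$. Brakensiek, Gopi, and Guruswami \cite{BGG} used these polynomials in the study of constraint satisfaction problems with a global congruence. They observed that the number of monomials needed to cover all the variables is unbounded for such $m$.

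Lemma~\ref{lem:bbr} below is the polynomial of \cite{BBR}, and we include its short proof. The new step is Corollary~\ref{cor:polynomial}. It realizes an arbitrary polynomial of degree at most $D$ in $N$ variables, without constant term and modulo any given integer, as the function $\sigma$ on the integral sets of an $\lceil N/D\rceil$-cover.
\end{remark}

\section{Partial fractions and carries}\label{sec:carries}

In this section we attach a cover to any tuple of squarefree integers, and we compute its multiplicity and all of its integral sets. The function $\sigma$ turns out to be a linear function minus a number of carries, one term for each prime. Throughout, $\{y\}=y-\lfloor y\rfloor$ is the fractional part of a real number $y$.

\subsection{The cover attached to a tuple}

Let $d>1$ be squarefree. For a prime $p\mid d$, define $u_p(d)\in\{1,\dots,p-1\}$ by
\begin{equation}\label{eq:u}
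u_p(d)\cdot\frac dp\equiv-1\pmod p .
\end{equation}
For $p\nmid d$ put $u_p(d):=0$. The number $1+\sum_{p\mid d}u_p(d)\,d/p$ is divisible by every prime factor of $d$, and hence by $d$. Therefore
\begin{equation}\label{eq:L}
L(d):=\frac1d+\sum_{p\mid d}\frac{u_p(d)}p
\end{equation}
is an integer.

\begin{definition}\label{def:cover}
Let $\dd=(d_1,\dots,d_N)$ be a tuple of squarefree integers greater than $1$, and let $\Pset$ be the set of primes dividing $d_1\cdots d_N$.
\begin{enumerate}[label=(\roman*)]
\item The system $\Aset(\dd)$ consists of the \emph{main classes} $d_i\Z$ for $i\in[N]$, together with the \emph{auxiliary classes} $a+p\Z$ for $p\in\Pset$ and $1\le a\le p-1$.
\item A set $T\subseteq\Pset$ is a \emph{transversal} if every $d_i$ has a prime factor in $T$. We write $\tau(\dd)$ for the least size of a transversal.
\item For a set $I$ of members of $\Aset(\dd)$, let $X(I)\subseteq[N]$ be the set of those $i$ for which the $i$th main class is in $I$. Let $k_p(I)\in\{0,\dots,p-1\}$ be the number of auxiliary classes of modulus $p$ in $I$.
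\item For $X\subseteq[N]$ and $p\in\Pset$, put
\[
\Theta_p(X):=\sum_{i\in X}\frac{u_p(d_i)}p,
\qquad
\Phi(X):=\sum_{i\in X}L(d_i)-\sum_{p\in\Pset}\lfloor\Theta_p(X)\rfloor .
\]
\end{enumerate}
\end{definition}

\subsection{Multiplicity and integral sets}

\begin{proposition}\label{prop:structure}
The system $\Aset(\dd)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The least number of times that it covers an integer is $\tau(\dd)$.
\item A set $I$ of its members is integral if and only if
\begin{equation}\label{eq:forced}
\frac{k_p(I)}p=\bigl\{\Theta_p(X(I))\bigr\}\qquad\text{for all }p\in\Pset .
\end{equation}
In that case $\sigma(I)=\Phi(X(I))$.
\item Every $X\subseteq[N]$ equals $X(I)$ for some integral $I$. The only integral $I$ with $X(I)=\emptyset$ is the empty set.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $y\in\Z$ and put $T:=\{p\in\Pset:p\nmid y\}$. Then $y$ lies in exactly $|T|$ auxiliary classes. Since $d_i$ is squarefree, $y\in d_i\Z$ if and only if $d_i$ has no prime factor in $T$. So $y$ is covered exactly
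\[
|T|+\#\{i: d_i\text{ has no prime factor in }T\}
\]
times. Adding to $T$ one prime factor of each such $d_i$ gives a transversal, so this number is at least $\tau(\dd)$. If $T$ is a transversal of least size, then $y=\prod_{p\in\Pset\setminus T}p$ is covered exactly $\tau(\dd)$ times.

(ii) Write $X=X(I)$. By \eqref{eq:L},
\begin{equation}\label{eq:expand}
\sigma(I)=\sum_{i\in X}\frac1{d_i}+\sum_{p\in\Pset}\frac{k_p(I)}p
=\sum_{i\in X}L(d_i)+\sum_{p\in\Pset}\Bigl(\frac{k_p(I)}p-\Theta_p(X)\Bigr).
\end{equation}
The term belonging to $p$ in the last sum lies in $\frac1p\Z$. The primes are distinct, so that sum is an integer if and only if each of its terms is an integer. Since $0\le k_p(I)/p<1$, this is equivalent to \eqref{eq:forced}. The term belonging to $p$ then equals $-\lfloor\Theta_p(X)\rfloor$, and \eqref{eq:expand} becomes $\sigma(I)=\Phi(X)$.

(iii) For any $X$, the number $p\{\Theta_p(X)\}$ is an integer between $0$ and $p-1$. There are $p-1$ auxiliary classes of modulus $p$, so \eqref{eq:forced} can be satisfied. If $X(I)=\emptyset$, then \eqref{eq:forced} gives $k_p(I)=0$ for all $p$.
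\end{proof}

\subsection{Two consequences}

The first consequence bounds the multiplicity. The second identifies the carries that we shall use.

\begin{corollary}\label{cor:multiplicity}
If no prime divides more than $D$ of the numbers $d_1,\dots,d_N$, then $\Aset(\dd)$ is an $\lceil N/D\rceil$-cover.
\end{corollary}

\begin{proof}
Every transversal has at least $N/D$ elements. Apply Proposition~\ref{prop:structure}(i).
\end{proof}

\begin{corollary}\label{cor:and}
Let $p\in\Pset$, let $e:=\{i:p\mid d_i\}$, and let $r:=|e|$.
\begin{enumerate}[label=(\roman*)]
\item If $r=1$, then $\lfloor\Theta_p(X)\rfloor=0$ for every $X\subseteq[N]$.
\item Suppose that $r\ge2$, that $p>r^2$, and that $u_p(d_i)=\lceil p/r\rceil$ for all $i\in e$. Then $\lfloor\Theta_p(X)\rfloor$ equals $1$ if $e\subseteq X$, and equals $0$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) holds because $u_p(d_i)<p$. For (ii), put $u=\lceil p/r\rceil$, so that $\Theta_p(X)=|X\cap e|\,u/p$. We have $p\le ru\le p+r-1<2p$. Since $(r-1)^2<p$, we also have
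\[
(r-1)u\le\frac{(r-1)p+(r-1)^2}{r}<p .\qedhere
\]
\end{proof}

\begin{example}
Let $\dd=(6,10,15)$. Then $\Aset(\dd)$ is a $2$-cover with ten members, and \eqref{eq:L} reads
\[
\frac16+\frac12+\frac13=\frac1{10}+\frac12+\frac25=\frac1{15}+\frac13+\frac35=1 .
\]
A carry occurs at $p=2$ when the first two main classes are chosen, and at $p=5$ when the last two are chosen. No carry occurs at $p=3$. If $x\in\{0,1\}^3$ is the indicator vector of $X$, then
\[
\Phi(X)=x_1+x_2+x_3-x_1x_2-x_2x_3 .
\]
\end{example}

\section{Main Result}\label{sec:main}

We now choose $\dd$ so that $\Phi$ becomes a prescribed polynomial. Each monomial is represented by primes that divide exactly those $d_i$ whose variables occur in it. Dirichlet's theorem lets us fix the numerators $u_p(d_i)$ so that each of these primes contributes the monomial as its carry. Further primes, each dividing only one $d_i$, adjust the linear coefficients. The theorems then follow by choosing the polynomial.

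\subsection{Notation for the proof}

We identify $X\subseteq[N]$ with its indicator vector in $\{0,1\}^N$, and we write $x_e:=\prod_{i\in e}x_i$ for $e\subseteq[N]$. Thus $x_e$ takes the value $1$ at $X$ if $e\subseteq X$, and $0$ otherwise. If $\Eset$ is a finite family of subsets of $[N]$, with repetitions allowed, then $\deg_\Eset(i)$ is the number of its members that contain $i$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:dirichlet}
Let $Q$ be a finite set of primes, and let $v_p\in\{1,\dots,p-1\}$ be given for each $p\in Q$. There are infinitely many primes $q\notin Q$ such that $d:=q\prod_{p\in Q}p$ satisfies $u_p(d)=v_p$ for all $p\in Q$. For each of them,
\[
L(d)=\Bigl\lfloor\sum_{p\in Q}\frac{v_p}p\Bigr\rfloor+1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:u}, the condition $u_p(d)=v_p$ says that
\[
q\cdot v_p\prod_{p'\in Q\setminus\{p\}}p'\equiv-1\pmod p .
\]
It prescribes a nonzero residue of $q$ modulo $p$. The Chinese remainder theorem and Dirichlet's theorem give infinitely many primes $q$ that satisfy all these conditions.

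Put $S:=\sum_{p\in Q}v_p/p$. Since $u_q(d)\le q-1$ and $d\ge q$, we have
\[
0<L(d)-S=\frac1d+\frac{u_q(d)}q\le1 .
\]
As $L(d)$ is an integer, it equals $\lfloor S\rfloor+1$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $\Eset$ be a finite family of subsets of $[N]$, each of size at least $2$, with repetitions allowed. Let $\ell_1,\dots,\ell_N$ be integers with $\ell_i>\deg_\Eset(i)$, and let $B\ge N^2$. Then there are squarefree integers $d_1,\dots,d_N>1$, all of whose prime factors exceed $B$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item There are distinct primes $p_e$, one for each member $e$ of $\Eset$, such that $p_e\mid d_i$ if and only if $i\in e$. Every other prime divides at most one $d_i$.
\item $u_{p_e}(d_i)=\lceil p_e/|e|\rceil$ whenever $i\in e$.
\item For every $X\subseteq[N]$, with indicator vector $x$,
\[
\Phi(X)=\sum_{i=1}^N\ell_ix_i-\sum_{e\in\Eset}x_e .
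\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose distinct primes $p_e>B$, using different primes for different copies of a repeated set. We construct $d_1,\dots,d_N$ in turn.

Fix $i$. Start with $Q:=\{p_e:i\in e\}$, and put $v_{p_e}:=\lceil p_e/|e|\rceil$. These numbers lie in $\{1,\dots,p_e-1\}$, because $|e|\ge2$ and $p_e>4$. The sum $S:=\sum_{p\in Q}v_p/p$ satisfies
\[
\lfloor S\rfloor\le\deg_\Eset(i)\le\ell_i-1 .
\]
As long as $\lfloor S\rfloor<\ell_i-1$, add to $Q$ a prime $p>B$ that has not been used before, with $v_p:=p-1$. Each such step increases $S$ by a number in $[\frac12,1)$. Hence the process stops, and it stops with $\lfloor S\rfloor=\ell_i-1$.

Now apply Lemma~\ref{lem:dirichlet}, choosing a prime $q>B$ that has not been used before, and let $d_i:=q\prod_{p\in Q}p$. Then $L(d_i)=\ell_i$, and $u_{p_e}(d_i)$ has the required value for every $e$ containing $i$.

This proves (i) and (ii). Since $p_e>N^2\ge|e|^2$, Corollary~\ref{cor:and} shows that $\lfloor\Theta_{p_e}(X)\rfloor=x_e$, and that $\lfloor\Theta_p(X)\rfloor=0$ for every other $p\in\Pset$. This gives (iii).
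\end{proof}

\begin{corollary}\label{cor:polynomial}
Let $K,D,B$ be positive integers, and let $f\in\Z[x_1,\dots,x_N]$ be a multilinear polynomial of degree at most $D$ with $f(0)=0$. There is an $\lceil N/D\rceil$-cover, whose moduli are squarefree and have no prime factor $\le B$, such that
\[
\{\sigma(I)\bmod K: I\ne\emptyset\text{ integral}\}
=\{f(x)\bmod K: x\in\{0,1\}^N,\ x\ne0\}.
\]
\end{corollary}

\begin{proof}
We may assume that $B\ge N^2$. Write $f=\sum_ef_ex_e$, where $1\le|e|\le D$. For $|e|\ge2$, choose $\lambda_e\in\{0,\dots,K-1\}$ with $\lambda_e\equiv-f_e\pmod K$, and let $\Eset$ contain $\lambda_e$ copies of $e$. Then choose integers $\ell_i>\deg_\Eset(i)$ with $\ell_i\equiv f_{\{i\}}\pmod K$.

Let $\dd$ be given by Proposition~\ref{prop:realize}. Then $\Phi\equiv f\pmod K$ on $\{0,1\}^N$. No prime divides more than $D$ of the $d_i$, so $\Aset(\dd)$ is an $\lceil N/D\rceil$-cover by Corollary~\ref{cor:multiplicity}. By Proposition~\ref{prop:structure}(ii) and (iii), the values of $\sigma$ on its nonempty integral sets are exactly the values of $\Phi$ on the nonempty subsets of $[N]$.
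\end{proof}

\begin{lemma}[see \cite{BBR}]\label{lem:bbr}
Let $P>1$ be a power of a prime $p$, and put
\[
g_P(x):=\sum_{\substack{e\subseteq[N]\\1\le|e|\le P-1}}(-1)^{|e|-1}x_e .
\]
If $x\in\{0,1\}^N$ has exactly $t$ coordinates equal to $1$, then $g_P(x)\equiv0\pmod p$ if $P\mid t$, and $g_P(x)\equiv1\pmod p$ otherwise.
\end{lemma}

\begin{proof}
We have
\[
1-g_P(x)=\sum_{j=0}^{P-1}(-1)^j\binom tj ,
\]
which is the coefficient of $Y^{P-1}$ in the power series $(1-Y)^{t-1}$. Over $\F_p$ we have $(1-Y)^P=1-Y^P$, so modulo $p$ this coefficient depends only on $t$ modulo $P$. It equals $1$ for $t=0$. It equals $0$ for $1\le t\le P-1$, because $(1-Y)^{t-1}$ is then a polynomial of degree less than $P-1$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main-sums}]
Put
\[
R:=Mz,\qquad N:=R^2-1,\qquad D:=zR-1,\qquad K:=\prod_{p\le z}p .
\]
Then $MD=R^2-M\le N$. For each prime $p\le z$, let $P(p)$ be the least power of $p$ that is at least $R$. Thus $R\le P(p)<zR$. Choose an integer $\varepsilon_p$ that is congruent to $1$ modulo $p$ and to $0$ modulo $K/p$, and define
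\[
f:=\sum_{p\le z}\varepsilon_p\,g_{P(p)}\in\Z[x_1,\dots,x_N].
\]
This polynomial is multilinear, has degree at most $D$, and vanishes at $0$.

Let $x\in\{0,1\}^N$ be nonzero, with $t$ coordinates equal to $1$. By Lemma~\ref{lem:bbr}, a prime $p\le z$ divides $f(x)$ if and only if $P(p)\mid t$. If this held for two distinct primes $p$ and $q$, then
\[
t\ge P(p)P(q)\ge R^2>N,
\]
which is impossible. So $f(x)$ is divisible by at most one prime $p\le z$.

This property depends only on $f(x)$ modulo $K$. Corollary~\ref{cor:polynomial}, applied with $B=z$, gives the required cover, since $N/D\ge M$.
\end{proof}

\begin{example}
Take $N=71$, $K=6$ and $f=3g_8+4g_9$, which has degree $8$. No integer between $1$ and $71$ is divisible by both $8$ and $9$. We obtain a $9$-cover in which every nonempty integral set has $\sigma(I)\equiv1$, $3$ or $4\pmod 6$. This refutes (A) for $m=6$.
\end{example}

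\begin{proof}[Proof of Theorem~\ref{thm:main-group}]
Choose distinct primes $p$ and $q$ dividing $m\cdot|G|$. Put $h:=\gcd(m,pq)$ and $h':=pq/h$. The number $h'$ is squarefree and each of its prime factors divides $|G|$. Hence $G$ has an element $g$ of order $h'$.

Take the $M$-cover of Theorem~\ref{thm:main-sums} with $z=\max(p,q)$. Its moduli are coprime to $pq$. Choose integers $b_s$ with $b_sn_s\equiv1\pmod{pq}$, and put $c_s:=b_sg$.

Suppose that $I\ne\emptyset$ satisfies $\sum_{s\in I}c_s=0$ and $\sigma(I)\in m\Z$. Then $I$ is integral and $h\mid\sigma(I)$. Reduction modulo $pq$ is a ring homomorphism on the rational numbers whose denominators are coprime to $pq$, and it sends $1/n_s$ to $b_s$. Hence $\sum_{s\in I}b_s\equiv\sigma(I)\pmod{pq}$, and
\[
0=\sum_{s\in I}c_s=\sigma(I)\,g .
\]
This gives $h'\mid\sigma(I)$. Since $h$ and $h'$ are coprime, $pq$ divides $\sigma(I)$, contrary to Theorem~\ref{thm:main-sums}.
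\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
(i) Let $N=2M-1$, and let $\Eset$ consist of all two-element subsets of $[N]$. Apply Proposition~\ref{prop:realize} with $\ell_i=N$ for all $i$ and $B=N^2$. By Corollary~\ref{cor:multiplicity}, $\Aset(\dd)$ is an $M$-cover.

Suppose that $I$ and $I'$ are disjoint nonempty integral sets. Then $X(I)$ and $X(I')$ are disjoint, and they are nonempty by Proposition~\ref{prop:structure}(iii). Choose $i\in X(I)$ and $j\in X(I')$, and let $p:=p_{\{i,j\}}$. Each of $X(I)$ and $X(I')$ contains exactly one of $i$ and $j$. So \eqref{eq:forced} and Proposition~\ref{prop:realize}(ii) give
\[
k_p(I)=k_p(I')=\frac{p+1}2 .
\]
There are only $p-1$ auxiliary classes of modulus $p$, so $I$ and $I'$ intersect. This is a contradiction.

\smallskip
(ii) Choose distinct primes $p_1,\dots,p_M\equiv-1\pmod M$. For each $j$, let the \emph{$j$th layer} consist of the $p_j-1$ nonzero classes modulo $p_j$, together with the $M-1$ classes modulo $Mp_j$ given by
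\[
y\equiv0\pmod{p_j},\qquad y\equiv b\pmod M\qquad(1\le b\le M,\ b\ne j).
\]
The $j$th layer covers every integer exactly once, except that it misses those $y$ with $p_j\mid y$ and $y\equiv j\pmod M$. An integer is missed by at most one layer. Hence the union of the $M$ layers covers every integer $M-1$ or $M$ times.

Let $I$ be an integral set that contains $k_j$ classes of modulus $p_j$ and $h_j$ classes of modulus $Mp_j$. Then
\[
M\sigma(I)=\sum_{j=1}^M\frac{Mk_j+h_j}{p_j}
\]
is an integer, so each $v_j:=(Mk_j+h_j)/p_j$ is an integer. The bounds $k_j\le p_j-1$ and $h_j\le M-1$ give $0\le v_j\le M-1$. Moreover, $h_j\equiv p_jv_j\equiv-v_j\pmod M$. If $I$ meets the $j$th layer, then $v_j\ge1$, and therefore
\begin{equation}\label{eq:hv}
h_j+v_j=M .
\end{equation}

Suppose that two disjoint integral sets both meet the $j$th layer. Their union is integral and also meets that layer. The quantity $h_j+v_j$ is additive over disjoint unions, so \eqref{eq:hv} gives $2M=M$, which is absurd. Thus disjoint integral sets meet disjoint sets of layers.

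Finally, $\sigma(I)=\sum_jv_j/M$ and each term is less than $1$. So every nonempty integral set meets at least two layers, and there are at most $M/2$ pairwise disjoint ones.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:sun} and~\ref{thm:main-group} determine the pairs $(G,m)$ for which a lower bound on the multiplicity forces a nonempty zero-sum set with $\sigma(I)\in m\Z$. They are the pairs for which $m\cdot|G|$ is a prime power.

The covers in Theorem~\ref{thm:main-group} are far from exact, and the theorem says nothing about systems whose multiplicity is also bounded from above. In particular, it does not settle a third conjecture of Sun \cite[Conjecture 2.1]{Sun09}, whose first part extends the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ} as follows.

\begin{problem}[Sun]\label{prob:egz}
Let $G$ be an abelian group of order $n$, and suppose that \eqref{eq:system} covers every integer either $2n-1$ or $2n$ times. Given $c_1,\dots,c_k\in G$, must there be a set $I$ with $\sigma(I)=n$ and $\sum_{s\in I}c_s=0$?
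\end{problem}

Sun deduced a positive answer for prime powers $n$ from Theorem~\ref{thm:sun}, which uses only the lower bound on the multiplicity. Our results rule out two natural ways of treating other values of $n$. By Theorem~\ref{thm:main-group}, the analogue of Theorem~\ref{thm:sun} is false for them. By Theorem~\ref{thm:disjoint}(ii) with $M=2n$, a system as in Problem~\ref{prob:egz} need not contain $2n-1$ disjoint nonempty integral sets, to which the classical theorem could be applied.

For exact covers the second approach remains possible. Sun \cite{Sun92} proved that an exact $M$-cover has at least $\binom Mj$ sets with $\sigma(I)=j$, for each $0\le j\le M$. We believe that the following question also goes back to him.

\begin{question}
Can the members of every exact $M$-cover be partitioned into $M$ sets $I$, each with $\sigma(I)=1$?
\end{question}

Finally, the bound $z$ in Theorem~\ref{thm:main-sums} is fixed before the cover is constructed, and the integers $\sigma(I)$ can be much larger than $z$. It would be interesting to know whether one cover can avoid all the moduli that are not prime powers.

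\begin{question}
Is there, for every $M$, an $M$-cover in which $\sigma(I)$ is a prime power for every nonempty integral set $I$?
\end{question}

\end{document}
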